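\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Bundles on the line, tensor invariants and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

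\begin{document}

\begin{abstract}
We prove that a tensor product of irreducible representations of a simply
laced group has an invariant as soon as one constant term, in an explicit
family built from Demazure--Lusztig operators, is non-zero. Invariants can
therefore be detected by Euler characteristics of quotients of Schubert
cells. We deduce saturation, for any number of factors and including types
$E_6$, $E_7$, $E_8$, on every GIT chamber that satisfies a recursive
condition on its walls.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ch}, Chindris proved that the types of the terms of a long exact
sequence of finite abelian $p$-groups form a saturated semigroup, so that
Horn type inequalities decide when such a sequence exists. This extends the
saturation theorem for $\operatorname{GL}_n$ of Knutson and Tao \cite{KT}, in the form
given to it by Derksen and Weyman \cite{DW}. Here we study saturation for
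all simply laced root systems.

Let $\g$ be a simply laced complex semisimple Lie algebra with adjoint group
$G$, weight lattice $\mathsf P$ and root lattice $\mathsf Q$. For $m\geq 1$,
consider the semigroup of tuples of dominant weights
$$
\Sigma(G,m)=\{\lambda=(\lambda_1,\dots,\lambda_m)\mid
(V(\lambda_1)\otimes\cdots\otimes V(\lambda_m))^{\g}\neq 0\}.
$$
The cone $\mathcal C(G,m)$ it generates is cut out by known Horn type
inequalities \cite{BK}. Kapovich and Millson \cite{KM1} conjectured, for
$m=3$, that an integral $\lambda\in\mathcal C(G,m)$ with
$\sum\lambda_i\in\mathsf Q$ lies in $\Sigma(G,m)$. In type $D$ this was
checked in small rank in \cite{KKM,Ki} and proved in general in \cite{OAI}.
In type $E$, it is shown in \cite{KM2} that $k^2\lambda\in\Sigma(G,3)$, where
$k=6,12,60$. \emph{We do not settle the conjecture in type $E$.} We prove a
general criterion for the existence of invariants, and derive from it the
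conjecture on a recursively defined family of chambers.

For a root $\alpha$ put $c_\alpha=(1-tx^{-\alpha})/(1-x^{-\alpha})$. For a
simple root $\alpha_j$ and $f\in\ZZ[t][\mathsf P]$, define
$$
D_jf=c_{\alpha_j}f+s_j(c_{\alpha_j}f),\qquad
\ell(f)=\CT\Big(f\prod_{\alpha>0}\frac{1-x^\alpha}{1-tx^\alpha}\Big).
$$
The product is expanded in powers of $t$, and $\CT$ is the coefficient of
$x^0$. For a word $\mathbf j=(j_1,\dots,j_l)$ and a dominant weight $\eta$,
let $K_{\mathbf j}(\eta)=D_{j_1}\cdots D_{j_l}x^\eta$. For a tuple of words
$\mathbf J=(\mathbf j_1,\dots,\mathbf j_m)$, let
$$
c_{\mathbf J}(\lambda;t)=
\ell\big(K_{\mathbf j_1}(\lambda_1)\cdots K_{\mathbf j_m}(\lambda_m)\big)
\in\ZZ[t].
$$
Fix distinct integers $z_1,\dots,z_m$ and put $u_i=z-z_i$. As $\g$ is simply
laced, its weights are cocharacters of $G$. For $h\in G^m$, let
$E_\lambda(h)$ be the $G$-bundle on $\PP^1$ obtained by regluing the trivial
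bundle at each $z_i$ by the loop $h_iu_i^{\lambda_i}$.

\begin{theorem}\label{main}
For an $m$-tuple $\lambda$ of dominant weights, the following are equivalent:
\begin{enumerate}
\item $\lambda\in\Sigma(G,m)$;
\item $c_{\mathbf J}(\lambda;t)$ is not the zero polynomial for some
$\mathbf J$;
\item $E_\lambda(h)$ is trivial for some $h\in G^m$.
\end{enumerate}
\end{theorem}

The point is the implication $(2)\Rightarrow(1)$ for arbitrary words. At
$t=1$ it gives the simply laced PRV theorem \cite{Ku}. At $t=0$ it says that
a single non-zero coefficient in a product of Demazure characters forces an
invariant. Hall--Littlewood polynomials are linear combinations of the
$K_{\mathbf j}(\eta)$, so a non-zero Hall polynomial forces an invariant as
well. This last case is due to Klein \cite{Kl} in type $A$, where it concerns
exact sequences of $p$-groups, and to Haines \cite{Ha} for sums of minuscule
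weights. It can fail when there are two root lengths \cite{KLM}.

The freedom to choose the words has a geometric meaning. Let $L_\lambda$ be
the line bundle on $X=(G/B)^m$ attached to $\lambda$. Call $\lambda$
\emph{generic} if all its semistable points in $X$ are stable. The weights
$\lambda_i$ need not be regular.

\begin{theorem}\label{euler}
Let $\lambda$ be integral and generic, with $\sum\lambda_i\in\mathsf Q$. For
a product of Schubert cells $C=\prod_iBw_iB/B$, let $e_\lambda(C)$ be the
Euler characteristic of the set of points of $(C\cap X^{ss})/B$ whose
stabilizer in $B$ acts trivially on the fibre of $L_\lambda$. If
$e_\lambda(C)\neq0$ for some $C$, then $\lambda\in\Sigma(G,m)$.
\end{theorem}

A \emph{chamber} is the set of generic rational dominant tuples with a given
non-empty semistable locus. In Section \ref{recursec} we attach to each wall
of a chamber a maximal parabolic subgroup, a chamber for its Levi factor, and
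an integer $n_1\geq0$ obtained by counting roots. The wall is
\emph{primitive} if $n_1>0$. A chamber is \emph{good} if $G$ is trivial, or
if it has at least one primitive wall whose Levi chamber is good.

\begin{theorem}\label{sat}
\begin{enumerate}
\item If an integral tuple $\lambda$ lies in a good chamber and
$\sum\lambda_i\in\mathsf Q$, then $\lambda\in\Sigma(G,m)$.
\item Suppose that, for $G$ and the adjoint groups of its Levi subgroups,
every chamber of $m$-tuples has a primitive wall. Then $\Sigma(G,m)$ consists
of all integral $\lambda\in\mathcal C(G,m)$ with
$\sum\lambda_i\in\mathsf Q$.
\end{enumerate}
\end{theorem}

Part (1) requires no dilation, no regularity and no lower bound on the
weights, and $L_\lambda$ need not descend to the GIT quotient. Proposition
\ref{prim} gives three conditions under which a wall is automatically
primitive. Imprimitive walls do exist (Example \ref{ex}), and we have not
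verified the hypothesis of part (2) outside type $A$.

The proof of Theorem \ref{main} runs as follows. A trivial bundle yields an
invariant through a determinant of cohomology, an idea that goes back to
Schofield \cite{Sc} and Belkale \cite{Be}. If no $E_\lambda(h)$ is trivial,
this determinant has no non-zero critical value on certain affine Schubert
cells, and a gradient flow shows that a complex of sheaves vanishes. Counting
points over finite fields turns this into the vanishing of all
$c_{\mathbf J}(\lambda;t)$.

Section \ref{prelimsec} collects background material. The flow is constructed
in Section \ref{bundlesec}. Theorems \ref{main} and \ref{euler} are proved in
Section \ref{ctsec}, and Theorem \ref{sat} in Section \ref{recursec}.

\textbf{Notations.} We fix $T\subset B=TN\subset G$, with opposite groups
$B^-,N^-$, roots $\Phi$, Weyl group $W$ and rank $r$. Roots have
$(\alpha,\alpha)=2$. Thus $\mathsf Q$ and $\mathsf P$ are the character and
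cocharacter lattices of $T$. We write $\rho$ for half the sum of the positive
roots and $\kappa$ for the Killing form. If $\g$ is simple with Coxeter number
$\mathsf h$, then $\kappa=2\mathsf h(\cdot,\cdot)$. The bundle $L_\lambda$ has
sections $\bigotimes V(\lambda_i)^*$, and it is $G$-linearized when
$\sum\lambda_i\in\mathsf Q$.

\section{Preliminaries}\label{prelimsec}

\subsection{Semistability}
For $\xi\in\mathsf P$, let $P(\xi)$ be the parabolic subgroup whose roots
satisfy $(\alpha,\xi)\geq0$. The \emph{slope} of
$F\in\prod_iP(\xi)w_iB/B$ is
$$
\mu_\lambda(F,\xi)=\sum_i(\xi,w_i\lambda_i).
$$
Slopes for all other cocharacters of $G$ are defined by conjugation. The
point $F$ is semistable (stable) if all its slopes with $\xi\neq0$ are
$\leq0$ ($<0$). For integral $\lambda$, the slope is the least weight of
$\xi$ occurring in the vector of $\bigotimes V(\lambda_i)$ defined by $F$.
Hence on any maximal torus it is concave in $\xi$, and linear on Weyl
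chambers. If all $\lambda_i$ are regular, then
$\mu_\lambda(F,\xi)+\mu_\lambda(F,-\xi)=0$ only when $\xi$ fixes $F$.

It suffices to test conjugates of fundamental weights, and we then speak of
the slope of a maximal parabolic subgroup. We use two standard facts (see
\cite{Ke}). If $\mu_\lambda(F,\xi)=0$, then $F$ is semistable if and only if
$F'=\lim_{a\to0}\xi(a)F$ is. Moreover, $F'$ is semistable for $G$ if and only
if it is semistable for the centralizer of $\xi$.

\subsection{Quantization}
Let $Z$ be a smooth projective $G$-variety with an ample linearization. Each
unstable Kempf--Ness stratum has a cocharacter $\xi$ and a centre fixed by
$\xi$. Along the centre, $\xi$ has negative weights on the linearization and
on the normal bundle $\mathcal V$ of the stratum.

\begin{theorem}[{\cite{Te}, \cite[Theorem 3.29]{HL}}]\label{quant}
Let $\mathcal F$ be a bounded complex of $G$-equivariant vector bundles on
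$Z$. Suppose that, for each unstable stratum, all $\xi$-weights on the
cohomology of the restriction of $\mathcal F$ to the centre are smaller than
the weight of $\det\mathcal V^*$. Then
$H^*(Z,\mathcal F)^G=H^*(Z^{ss},\mathcal F)^G$.
\end{theorem}

\subsection{Bundles and lattices}
Let $\Gr=G((u))/G[[u]]$. The fixed points of the loop rotation $u\mapsto au$
on $\Gr$ are the points $hu^\eta$ with $h\in G$ and $\eta\in\mathsf P$. Let
$J\subset I\subset G[[u]]$ be the preimages of $N\subset B$. For dominant
$\eta$, the orbit
$$
\A_\eta=Iu^\eta=Ju^\eta=N[[u]]u^\eta
$$
is an affine space of dimension $2(\rho,\eta)$, open in
$\Gr_\eta=G[[u]]u^\eta$. For $F=(h_iB)\in X$, put
$\A_{F,\lambda}=\prod_ih_i\A_{\lambda_i}$.

Let $R$ be the ring of regular functions on
$\PP^1\setminus\{z_1,\dots,z_m\}$, and put
$$
\KK=\bigoplus_i\g((u_i)),\qquad \OO=\bigoplus_i\g[[u_i]],\qquad
\KK^-=\{f\in\g\otimes R\mid f(\infty)=0\}.
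$$
Then $\KK=\KK^-\oplus\OO$. A point $y\in\Gr^m$ determines a $G$-bundle $E(y)$
on $\PP^1$ and a lattice $\Lambda=\Ad(y)\OO$, which in turn determines $y$.
The bundle is trivial if and only if $\KK=\KK^-\oplus\Lambda$. In that case
$\Lambda=\Ad(g)\OO$ for a unique $g\in G(R)$ with $g(\infty)=1$. The map from
$\prod\Gr_{\lambda_i}$ to the stack $\Bun_G$ is smooth, because $\OO$ surjects
onto $H^1(\ad E(y))=\KK/(\g\otimes R+\Lambda)$.

Suppose that $G$ is simple. In the component of $\Bun_G$ containing the
trivial bundle, the non-trivial bundles form an irreducible divisor $\Theta$.
The canonical section of $\det R\Gamma(\ad E(-1))^{-1}$ has divisor
$2\mathsf h\,\Theta$ (see \cite{KNR}). Indeed, a transversal to $\Theta$ is
induced from the $\operatorname{SL}_2$ of the highest root. Under this group, $\g$ has
one three-dimensional and $2\mathsf h-4$ two-dimensional summands, which
contribute orders $4$ and $1$ respectively.

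\section{Invariants from bundles on the line}\label{bundlesec}

Choose $n\geq1$ with $n\geq(\alpha,\lambda_i)$ for all $\alpha$ and $i$. The
lattices of points of $\prod\Gr_{\lambda_i}$ give half-dimensional subspaces
of $\mathcal E=u^{-n}\OO/u^n\OO$, and so does $\KK^-\cap u^{-n}\OO$. Let
$v_\lambda$ and $v^-$ be Pl\"ucker vectors of $\Ad(u^\lambda)\OO$ and of
$\KK^-\cap u^{-n}\OO$. The group $(B^-)^m$ acts on $v_\lambda$ by the
character $(-\kappa(\lambda_i,\cdot))_i$. Trivialize $\det\mathcal E$ and
define
$$
\delta(h)=v^-\wedge hv_\lambda,\qquad h\in\prod_iG[[u_i]].
$$
This is the determinant of a complex computing the cohomology of
$\ad E(hu^\lambda)(-1)$. It is non-zero exactly when the bundle is trivial.

\begin{lemma}\label{theta}
If $E_\lambda(h)$ is trivial for some $h\in G^m$, then
$\lambda\in\Sigma(G,m)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple. Let $\mathcal L$ be the line bundle on
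$(G/B^-)^m$ with sections $\bigotimes V(\lambda_i)$. The restriction of
$\delta$ to $G^m$ is a non-zero section of $\mathcal L^{2\mathsf h}$. Its
divisor is $2\mathsf hD$, where $D$ is the pull-back of $\Theta$. The Picard
group is torsion free, so $D$ is the divisor of a section of $\mathcal L$.
Since $D$ is stable under the diagonal $G$, this section is $\g$-invariant.
\end{proof}

The next lemma is a version of Malgrange's formula for a tau function
\cite{Ma}.

\begin{lemma}\label{tau}
Suppose that $\delta(h)\neq0$. Let $g\in G(R)$ be the corresponding
trivialization, and put $A=dg\,g^{-1}$. For $y\in\OO$,
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log\delta(e^{\varepsilon y}h)
=-\sum_i\Res_{z_i}\kappa(A,y_i).
$$
\end{lemma}

\begin{proof}
Let $\Pi$ and $\Pi_0$ be the projections onto $\KK^-$ along
$\Lambda=\Ad(g)\OO$ and along $\OO$. The derivative is
$\tr_{\mathcal E}((1-\Pi)\ad y)$. As $\g$ is semisimple, $\ad y$ and
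$\Pi_0\ad y$ have trace zero on $\mathcal E$. So the derivative is
$-\tr_{\mathcal E}((\Pi-\Pi_0)\ad y)$. The operator $\Pi-\Pi_0$ kills
$u^n\OO$ and has image in $\KK^-\cap u^{-n}\OO$, so the trace may be taken on
$\KK$. We have $\Pi=\Ad(g)\Pi_0\Ad(g)^{-1}$, and Cauchy's formula gives
$$
((\Pi-\Pi_0)f)(z)=\sum_i\Res_{w=z_i}
\frac{\Ad(g(z)g(w)^{-1})-1}{z-w}\,f(w)\,dw.
$$
This kernel has finite rank, and it equals $\ad(g'g^{-1})$ on the diagonal.
The formula follows.
\end{proof}

\begin{lemma}\label{limit}
Let $g_k\in G(R)$ be the trivializations of a sequence of points of
$\prod\Gr_{\lambda_i}$. Suppose that the polar parts of $A_k=dg_k\,g_k^{-1}$
are bounded.
\begin{enumerate}
\item A subsequence converges to some $g\in G(R)$, with
$A_k\to A=dg\,g^{-1}$ and $\Ad(g_k)\OO\to\Ad(g)\OO$.
\item Suppose that $A$ has at most simple poles, and that the semisimple part
of its residue at $z_i$ is conjugate to $\lambda_i$ for each $i$. Then some
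$E_\lambda(h)$ with $h\in G^m$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forms $A_k$ are regular at $\infty$ and have poles of bounded order.
They are determined by their polar parts, so a subsequence converges. The
solutions $g_k$, normalized by $g_k(\infty)=1$, then converge locally
uniformly away from the $z_i$. The matrices $\Ad(g_k)$ have poles of order at
most $n$, so they converge in a finite-dimensional space of rational
functions. Any limit of the subspaces $\Ad(g_k)\OO/u^n\OO$ contains
$\Ad(g)\OO/u^n\OO$ and has the same dimension.

(2) Since the poles are simple, the lattice $\Ad(g)^{-1}\g[[u_i]]$ is stable
under $u_i\,d/du_i$. It is therefore fixed by loop rotation. So
$g=a_iu_i^{\eta_i}h_i^{-1}$ with $a_i\in G[[u_i]]$, $h_i\in G$ and $\eta_i$
dominant. The residue of $A$ is $\Ad(a_i(0))\eta_i$, whence
$\eta_i=\lambda_i$. Thus $g^{-1}$ trivializes the bundle glued from the loops
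$h_iu_i^{-\lambda_i}$. Now apply an automorphism of $G$ that inverts $T$.
\end{proof}

Let $\Xi=\{(F,y)\mid F\in X,\ y\in\A_{F,\lambda}\}$. It is an open subset of
$X\times\prod\Gr_{\lambda_i}$. Let $p:\Xi\to X$ be the projection, and let
$\iota:\Xi^0\to\Xi$ be the inclusion of the open set where $E(y)$ is trivial.

\begin{proposition}\label{vanish}
If no $E_\lambda(h)$ with $h\in G^m$ is trivial, then $Rp_!R\iota_*\QQ=0$.
\end{proposition}

\begin{proof}
By Verdier duality it suffices to show that $Rp_*\iota_!\QQ=0$. Near a point
$h_0B^m$ of $X$, use the chart $h_0(N^-)^m$, and let $\mathbf B$ be a bounded
ball around $h_0$ in it. Put $\A=\prod\A_{\lambda_i}$. We identify
$p^{-1}(\mathbf B)$ with $\mathbf B\times\A$ by $(b,a)\mapsto(bB^m,ba)$. For
$a=hu^\lambda$ with $h\in J^m$, put $\delta(b,a)=\delta(bh)$. This is well
defined because $J$ acts unipotently. We must show that
$$
\varinjlim_{\mathbf B}H^*(\mathbf B\times\A,\{\delta=0\})=0.
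$$
For this it is enough to deform any compact subset of $\mathbf B\times\A$
into $\{\delta=0\}$, inside $\mathbf B\times\A$, keeping the points with
$\delta=0$ fixed.

Write $y\in\OO/u^{2n}\OO$ as $y_-+y_I$, with $y_-\in(\mathfrak n^-)^m$ and
$y_I\in\operatorname{Lie}I^m$. Let $y$ move $(b,a)$ to
$(be^{\varepsilon y_-},e^{\varepsilon y_I}a)$. Where $\delta\neq0$, the
derivative of $\log\delta$ in this direction is
\begin{equation}\label{grad}
\gamma(y)=-\sum_i\Res_{z_i}\kappa\Big(\Ad(b_i)^{-1}A-
\lambda_i\frac{du_i}{u_i},\,y_i\Big).
\end{equation}
This follows from Lemma \ref{tau}; the term with $\lambda_i$ accounts for the
weight of $T^m$ on $v_\lambda$. Write $\gamma=(\gamma_-,\gamma_I)$ and fix
Hermitian norms on the two summands. We make two claims.
\begin{enumerate}
\item[(a)] There are $c,\epsilon,\sigma>0$ such that
$|\gamma|\geq c|\delta|^{-\sigma}$ whenever $0<|\delta|\leq\epsilon$.
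\item[(b)] For each $S>0$ there is $c_S>0$ such that $|\gamma_-|\leq S$
implies $|\gamma_I|\geq c_S$.
\end{enumerate}

For (a), take a sequence of points on which $\gamma$ is bounded. By
\eqref{grad} and Lemma \ref{limit}(1), a subsequence of their lattices
converges to a complement of $\KK^-$. Along it, $|\delta|/\|bhv_\lambda\|$ is
bounded away from zero. So is $\|bhv_\lambda\|$, because the orbit of
$v_\lambda$ under a unipotent group is closed. Hence $|\gamma|\to\infty$
uniformly as $\delta\to0$. The function
$s\mapsto\inf\{|\gamma|:0<|\delta|\leq s\}$ is semialgebraic, so it grows at
least like a negative power of $s$.

If (b) fails, there is a sequence with $\gamma_-$ bounded and $\gamma_I\to0$.
Pass to a limit using Lemma \ref{limit}(1). By \eqref{grad}, the limit form
$\Ad(b_i)^{-1}A$ has at most a simple pole at $z_i$, with residue in
$\lambda_i+\mathfrak n$. Lemma \ref{limit}(2) then contradicts our hypothesis.

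We finish with a gradient flow, following \L ojasiewicz. Given $S$, put
$$
C=\max(1,S/c_S),\qquad \|\gamma\|^2=|\gamma_-|^2+C^2|\gamma_I|^2,\qquad
y=-\frac{\gamma_-^*+C^2\gamma_I^*}{\|\gamma\|^2},
$$
where the star denotes the dual vector. Then $\|\gamma\|\geq\max(S,|\gamma|)$
and
$$
\gamma(y)=-1,\qquad |y_-|\leq1/\|\gamma\|,\qquad |y_I|\leq C/\|\gamma\|.
$$
Thus $y$ defines a smooth vector field on $\{\delta\neq0\}$, and
$\delta(\tau)=e^{-\tau}\delta(0)$ along its trajectories. Put
$M_S(s)=\max(S,cs^{-\sigma})$ for $s\leq\epsilon$, and $M_S(s)=S$ otherwise.
On a trajectory that starts with $|\delta|\leq d$, and for as long as it
stays over $\mathbf B$,
$$
\int\frac{d\tau}{\|\gamma\|}\leq\int_0^d\frac{ds}{sM_S(s)}.
$$
The right side is finite. It tends to zero as $S\to\infty$, and also as
$d\to0$.

For a given compact set, choose $S$ so large that no trajectory starting in
it leaves $\mathbf B\times\A$. The bound on $|y_-|$ makes this possible. Each
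trajectory is obtained by acting on its initial point with a path of finite
length in a Lie group. So it exists for all time and converges, uniformly in
the initial point, to a point with $\delta=0$. The lengths tend to zero with
$|\delta(0)|$. The flow therefore extends continuously by the identity on
$\{\delta=0\}$, and it gives the required deformation.
\end{proof}

\section{Constant terms and Euler characteristics}\label{ctsec}

\begin{lemma}\label{functional}
We have $\ell(D_jf)=(1+t)\ell(f)$ and $\ell(1)=1$, while $\ell(x^\eta)=0$ for
dominant $\eta\neq0$. The polynomials $K_{\mathbf j}(\eta)$ span
$\ZZ[t][\mathsf P]$.
\end{lemma}

\begin{proof}
Put $c=c_{\alpha_j}$ and $c'=c_{-\alpha_j}$, so that $c+c'=1+t$. The kernel
of $\ell$ is $H/c'$ with $H$ invariant under $s_j$. Symmetrizing under $s_j$
gives
$$
\ell(D_jf)=\frac{1+t}2\CT\frac{H\,D_jf}{cc'}
=\frac{1+t}2\CT\Big(\frac{Hf}{c'}+s_j\frac{Hf}{c'}\Big)=(1+t)\ell(f).
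$$
The values on dominant monomials are clear, since the kernel involves only
sums of positive roots. Finally, let $\mathbf j$ be a reduced word for an
element $w$ that is minimal in its coset modulo the stabilizer of $\eta$.
Then $K_{\mathbf j}(\eta)-x^{w\eta}$ involves only monomials $x^{v\eta}$ with
$v<w$, and monomials from orbits lower in the dominance order.
\end{proof}

We now work over a finite field $\FF_q$ and set $t=q^{-1}$. For a finitely
supported $I$-invariant function $f$ on $\Gr(\FF_q)$, define
$$
\widehat f=\sum_{\eta\in\mathsf P}q^{-(\rho,\eta)}x^\eta
\sum_{y\in N((u))u^\eta}f(y),\qquad
H_jf=\sum_{h\in P_j(\FF_q)/B(\FF_q)}h\cdot f.
$$
Here $P_j$ is the minimal parabolic subgroup attached to $\alpha_j$. The
following is a form of the Bernstein relation (see \cite{HKP}).

\begin{lemma}\label{hecke}
We have $\widehat{1_{\A_\eta}}=q^{(\rho,\eta)}x^\eta$ and
$\widehat{H_jf}=qD_j\widehat f$.
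\end{lemma}

\begin{proof}
The first formula follows from $\A_\eta=N[[u]]u^\eta$. For the second, sum
$f$ over the orbits of the loop group of the unipotent radical of $P_j$. This
commutes with $H_j$, and $\rho-\alpha_j/2$ is fixed by $s_j$. So we are
reduced to the Levi factor, which has semisimple rank one. There the
$I$-invariant functions are spanned by the $1_{\A_\eta}$ and the
$1_{\Gr_\eta}$, and these two agree if $(\eta,\alpha_j)=0$. If
$(\eta,\alpha_j)=k>0$, counting vertices of the tree gives
$H_j1_{\A_\eta}=q1_{\Gr_\eta}$ and
$$
q^{-(\rho,\eta)}\widehat{1_{\Gr_\eta}}
=x^\eta+x^{s_j\eta}+(1-t)\sum_{0<a<k}x^{\eta-a\alpha_j}=D_jx^\eta.
$$
Finally, $H_j$ multiplies $1_{\Gr_\eta}$ by $q+1$, and $qD_j$ multiplies
$s_j$-invariant polynomials by $q+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Take reduced words for the longest element and put $t=0$.
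By the Demazure and Weyl character formulas, $c_{\mathbf J}(\lambda;0)$ is
the dimension of the space of invariants.

$(3)\Rightarrow(1)$ is Lemma \ref{theta}.

$(2)\Rightarrow(3)$. Suppose that (3) fails, and fix $\mathbf J$. Let $q$ be a
large prime. Consider the derived direct image of the constant $l$-adic sheaf
under the inclusion of the trivial locus in $\Bun_G$. For
$y\in\Gr(\FF_q)^m$, let $\varphi(y)$ be the trace of Frobenius on its stalk at
$E(y)$. Then $\varphi$ is invariant under $G(R)$, and it equals $1$ on trivial
bundles.

By smooth base change, this complex pulls back to $R\iota_*\QQ_l$ on $\Xi$.
By generic base change \cite[Th.\ finitude]{De}, the vanishing in Proposition
\ref{vanish} persists in large characteristic. The trace formula gives
\begin{equation}\label{sumzero}
\sum_{y\in\A_{F,\lambda}(\FF_q)}\varphi(y)=0\qquad\text{for all }F\in X(\FF_q).
\end{equation}

We evaluate such sums by the unfolding used for Eisenstein series. Put
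$N_K=\prod N(\FF_q((u_i)))$ and $N_O=\prod N(\FF_q[[u_i]])$. Then
$N_K=N(R)N_O$. So the Haar probability measure of $N_O$ pushes forward to the
right invariant probability measure on $N(R)\backslash N_K$. For every
$n_0\in N_K$, the average of $\varphi$ over the orbit
$N_On_0(u_i^{\eta_i})_i$ is therefore
$$
\int_{N(R)\backslash N_K}\varphi\big(n\cdot(u_i^{\eta_i})_i\big)\,dn.
$$
This does not depend on $n_0$. It depends only on $\eta=\sum\eta_i$, because
$\prod u_i^{\eta_i'-\eta_i}$ lies in $T(R)$ when $\sum\eta_i'=\sum\eta_i$.
Call it $a(\eta)$, and define a linear form by
$\ell_q(x^\eta)=q^{(\rho,\eta)}a(\eta)$. For finitely supported $I$-invariant
functions $f_i$ we obtain
\begin{equation}\label{unfold}
\sum_yf_1(y_1)\cdots f_m(y_m)\varphi(y)
=\ell_q(\widehat f_1\cdots\widehat f_m).
\end{equation}

Let $f_i$ be obtained from $1_{\A_{\lambda_i}}$ by applying the operators
$H_j$ along the word $\mathbf j_i$. It is a sum of $G(\FF_q)$-translates of
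$1_{\A_{\lambda_i}}$. Thus \eqref{sumzero}, \eqref{unfold} and Lemma
\ref{hecke} give
\begin{equation}\label{lq}
\ell_q\Big(\prod_iK_{\mathbf j_i}(\lambda_i)\Big)=0.
\end{equation}

It remains to identify $\ell_q$. For dominant $\eta\neq0$, condition (3) fails
for the tuple $(\eta,0,\dots,0)$, since the bundle has splitting type
$\pm\eta$. So \eqref{lq} for this tuple gives $\ell_q(x^\eta)=0$ when $q$ is
large. Also $\ell_q(1)=1$. Next, apply \eqref{unfold} with $f_2,\dots,f_m$
equal to $1_{\A_0}$. As $\varphi$ is $G(\FF_q)$-invariant, we get
$$
\ell_q(\widehat{H_jf})=(q+1)\ell_q(\widehat f),
\quad\text{that is,}\quad
\ell_q(D_j\widehat f)=(1+t)\ell_q(\widehat f).
$$
By Lemma \ref{functional}, $\ell_q$ and $\ell|_{t=1/q}$ agree on any given
element of $\ZZ[t][\mathsf P]$ once $q$ is large. Hence
$c_{\mathbf J}(\lambda;1/q)=0$ for infinitely many $q$, and
$c_{\mathbf J}(\lambda;t)=0$.
\end{proof}

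\begin{proof}[Proof of Theorem \ref{euler}]
For a word $\mathbf j$, let
$Z_{\mathbf j}=P_{j_1}\times_B\cdots\times_BP_{j_l}/B$ be its Bott--Samelson
variety. The smooth projective $G$-variety
$$
Z=Z_{\mathbf J}=G\times_B(Z_{\mathbf j_1}\times\cdots\times Z_{\mathbf j_m})
$$
maps to $X$. Let $L$ be the pull-back of $L_\lambda$, and let $Z^{ss}$ be the
preimage of $X^{ss}$. Let $\mathbb L=[\Omega_Z\to\g^*\otimes\OO_Z]$ be the
cotangent complex of $[Z/G]$, and put $K=\prod K_{\mathbf j_i}(\lambda_i)$.

By the Atiyah--Bott fixed point formula, the dual of the virtual
representation $\sum_k(-t)^k\chi(Z,L\otimes\Omega_Z^k)$ has character
$\Psi=\sum_{w\in W}w(K\prod_{\alpha>0}c_\alpha)$. Weyl's integration formula
gives
\begin{equation}\label{index}
\begin{split}
\sum_k(-t)^k\chi(Z,L\otimes\textstyle\bigwedge^k\mathbb L)^G
&=\frac1{(1-t)^r|W|}\CT\frac{\Psi}{\prod_{\alpha\in\Phi}c_\alpha}\\
&=\frac{c_{\mathbf J}(\lambda;t)}{(1-t)^r}.
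\end{split}
\end{equation}

We claim that $Z$ may be replaced by $Z^{ss}$ on the left; compare
\cite[\S7]{Te}. Let $\mathcal A$ be an ample $G$-linearized bundle, and
stratify $Z$ using $L^a\otimes\mathcal A$ with $a\gg0$. As $\lambda$ is
generic, the semistable locus is $Z^{ss}$ \cite{Re}. Write the moment map as
$\nu=a\nu_L+\nu_{\mathcal A}$. A critical point $z$ of $|\nu|^2$ with
$\nu(z)\neq0$ has infinite stabilizer, so it lies in the compact set
$Z\setminus Z^{ss}$. On that set $|\nu_L|$ is bounded away from zero. Hence
$(\nu_L(z),\nu(z))>0$ for large $a$. This says that $L$, like
$L^a\otimes\mathcal A$, has negative weight on the centre of each unstable
stratum.

On such a centre, the negative weight part of $\g$ injects into the negative
weight part of the tangent bundle, with quotient $\mathcal V$. So the positive
weight part of $\mathbb L$ is quasi-isomorphic to $\mathcal V^*$. The weights
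of $\bigwedge^k\mathbb L$ are therefore at most that of $\det\mathcal V^*$,
and Theorem \ref{quant} proves the claim.

The stack $\mathcal S=[Z^{ss}/G]$ is smooth, proper and Deligne--Mumford. We
have shown that \eqref{index} equals
$\sum_k(-t)^k\chi(\mathcal S,L\otimes\Omega^k_{\mathcal S})$. Put $t=1$ and
apply Kawasaki's Riemann--Roch theorem \cite{Ka}. On each component of the
inertia stack the normal factors cancel. What remains is the orbifold Euler
characteristic of the component, times the scalar by which the automorphism
acts on $L$. The total is the integral, with respect to the Euler
characteristic of $Z^{ss}/G$, of the function
$$
z\longmapsto\frac1{|G_z|}\sum_{g\in G_z}\tr(g,L_z).
$$
This function is $1$ if $G_z$ acts trivially on $L_z$, and $0$ otherwise.
Call the integral $e_{\mathbf J}$.

If $\lambda\notin\Sigma(G,m)$, then Theorem \ref{main} shows that
$e_{\mathbf J}=0$ for all $\mathbf J$. Now choose reduced words
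$\mathbf j_i$ for the $w_i$. The complement of $G\times_BC$ in $Z_{\mathbf J}$
is a union of divisors. Their intersections are the varieties
$Z_{\mathbf J'}$, where $\mathbf J'$ is obtained by deleting letters. By
inclusion and exclusion, $e_\lambda(C)=\sum\pm e_{\mathbf J'}=0$.
\end{proof}

\section{A recursive criterion}\label{recursec}

For a fundamental weight $\omega$ and $w\in W^m$, consider the linear form
$$
f_{\omega,w}(\lambda)=\sum_i(\omega,w_i\lambda_i).
$$
Let $P=P(\omega)=MU$ be the Levi decomposition with $T\subset M$. The centre
of $M$ is $\omega(\CC^*)$. The \emph{level} of a root $\beta$ is
$(\beta,\omega)$, and $d_k$ is the number of roots of level $k$.

A \emph{wall} of a chamber $\mathfrak c$ is a triple $(\lambda^0,\omega,w)$
such that:
\begin{enumerate}
\item $\lambda^0$ is a tuple of regular rational weights in the closure of
$\mathfrak c$;
\item $f_{\omega,w}(\lambda^0)=0$, and every form $f_{\omega',w'}$ vanishing
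at $\lambda^0$ is proportional to $f_{\omega,w}$;
\item $\prod_iPw_iB/B$ contains a $\mathfrak c$-semistable point.
\end{enumerate}
By (3), $f_{\omega,w}<0$ on $\mathfrak c$. We choose the $w_i$ so that the
$w_i\lambda_i^0$ are dominant for $M$. Taking limits under $\omega$ gives a map
$$
\pi:\prod_iPw_iB/B\longrightarrow X_M=\prod_iMw_iB/B\cong(M/B\cap M)^m.
$$
By (2) and (3), the tuple $(w_i\lambda^0_i)$ is generic for the adjoint group
of $M$ and has semistable points. Its chamber $\mathfrak c_M$ is the
\emph{Levi chamber} of the wall. For $k\geq1$, put
$$
n_k=\sum_{i=1}^m\#\{\beta\in\Phi\mid(\beta,\omega)=k,\ w_i^{-1}\beta<0\}-d_k.
$$
Recall that the wall is primitive if $n_1>0$.

The next lemma is the usual local picture of variation of GIT \cite{Th}. We
include a proof.

\begin{lemma}\label{wall}
Let $F\in\prod_iPw_iB/B$ and $F'=\pi(F)$. Then $F$ is
$\mathfrak c$-semistable if and only if $F'$ is $\mathfrak c_M$-semistable and
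$F\notin UF'$. If $F'$ is $\mathfrak c_M$-semistable, then its stabilizer in
$U$ is trivial, and
$$
\mathcal N=T_{F'}\pi^{-1}(F')/\operatorname{Lie}U
$$
has $\omega$-weight $k$ with multiplicity $n_k$. In particular $n_k\geq0$.
\end{lemma}

\begin{proof}
Suppose that two distinct maximal parabolic subgroups have
$\lambda^0$-slope zero at a $\lambda^0$-semistable point. We claim that they
are opposite, and that the centre of their intersection fixes the point.
Choose a maximal torus contained in both, and let $\xi,\xi'$ be their
cocharacters in it. If these are linearly independent, then by concavity the
slope vanishes on the cone they span. It then vanishes on two edges of one
Weyl chamber. This gives two non-proportional forms vanishing at $\lambda^0$,
contrary to (2). So $\xi'=-\xi$, and the claim follows from the regularity of
$\lambda^0$. Note that the two slopes are then opposite linear forms in
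$\lambda$.

If $F$ is $\mathfrak c$-semistable, then $F$ and $F'$ are
$\lambda^0$-semistable. Also $F\notin UF'$, since $F$ has finite stabilizer.

Conversely, let $F'$ be $\mathfrak c_M$-semistable, so that $F$ is
$\lambda^0$-semistable. Suppose that a maximal parabolic subgroup $P'$
destabilizes $F$ for some $\lambda\in\mathfrak c$ very close to $\lambda^0$.
Then $P'\neq P$, and both have $\lambda^0$-slope zero. By the claim, $F$ is
fixed by a $U$-conjugate of $\omega$. Thus $F\in UF'$.

Finally, let $a\in U$ fix $F'$, and put $P^-=P(-\omega)$. The slopes of $P^-$
and $aP^-a^{-1}$ at $F'$ are the same non-zero linear form, and it vanishes at
$\lambda^0$. By the claim the two groups coincide, so $a=1$. The
multiplicities are read off at the point $(w_iB)$ of the connected variety
$X_M$.
\end{proof}

Let $C$ be a product of Schubert cells. The stabilizer in $B$ of a stable
point of $C$ is finite, so it is conjugate under $N$ to a unique subgroup
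$\Gamma\subset T$. For a fixed chamber, let $e_\Gamma(C)$ be the Euler
characteristic of the corresponding subset of $(C\cap X^{ss})/B$.

\begin{lemma}\label{tower}
For a good chamber there is a product of Schubert cells $C$ such that
$e_\Gamma(C)\geq0$ for all $\Gamma$, and $e_{\{1\}}(C)>0$.
\end{lemma}

\begin{proof}
We use induction on $r$; the case $r=0$ is clear. Take a primitive wall whose
Levi chamber is good, and let $C_M\subset X_M$ be given by induction. Then
$C=\pi^{-1}(C_M)$ is a product of Schubert cells. By Lemma \ref{wall}, $\pi$
induces a map
$$
(C\cap X^{ss})/B\longrightarrow(C_M\cap X_M^{ss})/(B\cap M).
$$
Represent a point of the target by some $F'$ whose stabilizer $\Gamma'$ in
$B\cap M$ lies in $T$. The identity component of $\Gamma'$ is $\omega(\CC^*)$.

In exponential coordinates, $\pi^{-1}(F')$ is a linear representation of
$\Gamma'$ with positive $\omega$-weights. Identify $\mathcal N$ with a
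$\Gamma'$-stable complement to $\operatorname{Lie}U$. The action map
$U\times\mathcal N\to\pi^{-1}(F')$ is \'etale at the origin and equivariant
for contracting actions of $\CC^*$. So it is an isomorphism. By Lemma
\ref{wall}, the fibre over our point is $(\mathcal N\setminus0)/\Gamma'$. The
$\Gamma'$-module $\mathcal N$ depends only on $\Gamma'$, because the fixed
locus $C_M^{\Gamma'}$ is an affine space and hence connected.

Choose a basis of weight vectors in $\mathcal N$, and stratify the fibre by
the set of non-zero coordinates. A stratum with $j$ non-zero coordinates is a
torus of dimension $j-1$, and the stabilizer is constant on it. So the part
of the fibre with stabilizer $\Gamma$ has Euler characteristic
$b(\Gamma,\Gamma')$, the number of basis vectors whose character has kernel
$\Gamma$. Therefore
$$
e_\Gamma(C)=\sum_{\Gamma'}b(\Gamma,\Gamma')\,
e_{\Gamma'/\omega(\CC^*)}(C_M)\geq0.
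$$
For $\Gamma=\{1\}$, the term with $\Gamma'=\omega(\CC^*)$ is
$n_1e_{\{1\}}(C_M)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
(1) Take $C$ as in Lemma \ref{tower}. On $C$, the bundle $L_\lambda$ is the
trivial bundle twisted by a character of $B$. So $e_\lambda(C)$ is the sum of
the $e_\Gamma(C)$ over the subgroups $\Gamma$ killed by this character. The
sum is positive, and Theorem \ref{euler} applies.

(2) Under the hypothesis all chambers are good. The stated conditions on
$\lambda$ are clearly necessary, and we prove sufficiency by induction on $r$.
If $\lambda$ is generic, use (1).

Otherwise some semistable point has slope zero for a maximal parabolic
subgroup. After conjugating and taking the limit, we find $\omega$ and $w$
such that $(w_i\lambda_i)$ is dominant and has semistable points for $M$, and
$$
\sum_iw_i\lambda_i\in\mathsf Q\cap\omega^\perp.
$$
The lattice $\mathsf Q\cap\omega^\perp$ is the root lattice of $M$. By
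induction and Theorem \ref{main}, there are $h_i\in M$ such that the
$M$-bundle glued from the loops $h_iu_i^{w_i\lambda_i}$ has trivial adjoint
bundle. Its splitting type is then central in $M$. It also lies in the root
lattice of $M$, so it is zero. The induced $G$-bundle is trivial, and it is
$E_\lambda((h_iw_i)_i)$. Theorem \ref{main} gives $\lambda\in\Sigma(G,m)$.
\end{proof}

\begin{proposition}\label{prim}
Every chamber of a non-trivial group has a wall. A wall is primitive in each
of the following cases:
\begin{enumerate}
\item $\omega$ is minuscule;
\item $\lambda^0$ lies on the boundary of $\mathcal C(G,m)$;
\item $\sum_kn_k>\sum_k(k-1)d_k$, a bound that does not depend on $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Follow a general segment from the chamber to a regular tuple outside
$\mathcal C(G,m)$, and stop when the semistable locus first changes. The
semistable locus of one chamber cannot be properly contained in that of
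another, since both have irreducible projective geometric quotients. So some
semistable point is lost, and this gives a wall.

(1) By Lemma \ref{wall} we have $\mathcal N\neq0$, and all its weights equal
$1$.

(2) Define $n_k^-$ using $P(-\omega)$ in place of $P$. If some $n_k^-$ were
positive, the proof of Lemma \ref{wall} would give stable points on the other
side of the hyperplane. Then $\lambda^0$ would be an interior point. So
$n_1^-=0$. But $n_1+n_1^-=(m-2)d_1$, and $m\geq3$ because stable points exist.

(3) Let $a_{ik}$ be the proportion of roots $\beta$ of level $k$ with
$w_i^{-1}\beta<0$. The Weyl group of $M$ is transitive on the roots of each
non-zero level. A root of level $k\geq2$ is a sum of roots of levels $1$ and
$k-1$. If $w_i^{-1}$ makes the sum negative, it makes a summand negative.
Averaging over all such decompositions gives
$a_{ik}\leq a_{i1}+a_{i,k-1}$, and so $a_{ik}\leq ka_{i1}$. If $n_1=0$, then
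$\sum_ia_{i1}=1$. Hence $n_k\leq(k-1)d_k$ for all $k$.
\end{proof}

\begin{example}\label{ex}
Not all walls are primitive. In type $D_4$ take $\omega=(1,1,0,0)$, and let
the $w_i\lambda_i^0$ be a small general perturbation, within
$f_{\omega,w}=0$, of
$$
(10,-14,2,1),\qquad(10,-14,2,1),\qquad(5,3,2,1).
$$
The Levi factor has type $A_1^3$, with weights $(24,24,2)$, $(1,1,1)$ and
$(3,3,3)$. These satisfy the strict triangle inequalities. We find
$n_1=4+4+0-8=0$ and $n_2=1+1+0-1=1$.
\end{example}

In type $A$ every fundamental weight is minuscule. Thus all chambers are
good, and Theorem \ref{sat}(2) recovers the theorem of Knutson and Tao for any
number of factors. For the other types we obtain the following.

\begin{corollary}
Let $G$ be simply laced. Suppose that a chamber $\mathfrak c$ has a wall that
satisfies one of the conditions of Proposition \ref{prim}, and whose Levi
factor has only components of type $A$. Then every integral
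$\lambda\in\mathfrak c$ with $\sum\lambda_i\in\mathsf Q$ satisfies
$$
(V(\lambda_1)\otimes\cdots\otimes V(\lambda_m))^{\g}\neq0.
$$
\end{corollary}

\end{document}
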